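\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,cite,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}

\title{\textbf{Rough black holes: light ring modes and the regularity of the metric}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For large multipole $\ell$, the quasi-normal modes of a smooth, static, spherically symmetric black hole approach a lattice fixed by its light ring. We prove the converse, in a quantitative form. We consider metrics that are analytic near the horizon and infinity and smooth near the light ring. Elsewhere they need only be of Sobolev class $H^\sigma$ for some $\sigma>1$, so thin shells are allowed. Let $d_\ell$ be the damping, in units of the Lyapunov exponent, at which the spectrum first departs from the lattice. For every such metric, the exact Sobolev exponent is the abscissa of convergence of $\sum_\ell \ell^{2(\sigma-1-d_\ell)}$, summed over scalar and electromagnetic perturbations. In particular, the metric is $C^\infty$ if and only if every overtone obeys the light ring formula.
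\end{abstract}

\tableofcontents

\section{Introduction}

The last gravitational waves from a binary merger carry the quasi-normal modes (QNMs) of the remnant black hole (BH). \textit{Black hole spectroscopy} aims to read the geometry of the remnant from their frequencies \cite{Dreyer,BCS}. The most direct link between spectrum and geometry is the light ring formula \cite{FM,Cardoso},
\begin{equation}\label{eq:LR}
\omega_{\ell n}=\Omega_c\left(\ell+\tfrac12\right)-i\lambda\left(n+\tfrac12\right)+o(1)\ ,\qquad \ell\to\infty\ ,
\end{equation}
where $\Omega_c$ and $\lambda$ are the frequency and the Lyapunov exponent of the unstable circular null orbit. The lecture notes of Adamo and Maselli \cite{AM}, which are our starting point, present the two steps behind it. The peak of the scattering potential tends to the light ring, and the WKB rule of Schutz and Will \cite{SW} quantizes the frequencies at that peak.

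Equation~\eqref{eq:LR} was proved for the Schwarzschild BH by S\'a Barreto and Zworski \cite{SZ}, using the theory of barrier-top resonances of analytic potentials \cite{Sj,BCD}. Hitrik and Zworski extended the description to a sector of the complex plane \cite{HZ}, and Stucker completed the count of modes there \cite{Stucker}. The weakest regularity assumption we know of is that of Bony, Fujii\'e, Ramond and Zerzeri \cite{BFRZ}, who locate the resonances of $C^\infty$ potentials that are analytic at infinity.

Matter around a BH need not be smooth. At fixed $\ell$, discontinuities and ripples in the potential strongly affect the overtones \cite{Nollert,Qian,JMA}. In the absence of trapping, singularities of a potential are known to generate strings of resonances \cite{Z87,GW,CC}. These results start from a property of the potential and deduce a property of the spectrum. They leave open whether a non-smooth BH can obey Eq.~\eqref{eq:LR} for all $n$, for instance through cancellations among reflections from different radii.

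We show that it cannot, provided the metric is smooth at the light ring itself. We also give a formula for the exact Sobolev exponent of the metric in terms of its QNMs. The formula holds for each individual metric, with no genericity assumption and no assumption on the form of the singularities. To our knowledge, both results are new. Their closest analogues are the characterizations of the smoothness of a potential by spectral gaps \cite{DM} and by heat trace expansions \cite{SmZ}.

Section~\ref{sec:setup} introduces the metric and states the theorem. In Section~\ref{sec:solve} we solve the master equation and obtain a quantization condition that includes the waves reflected by the rough regions. Section~\ref{sec:spectrum} inverts this condition and completes the proof. Units are such that $c=G=1$.

\section{The spacetime and its spectrum}\label{sec:setup}

\subsection{The metric}

In terms of the tortoise coordinate $x\in\mathbb R$, a static and spherically symmetric exterior has line element
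\begin{equation}
ds^2=A(x)\left(-dt^2+dx^2\right)+r(x)^2d\Omega^2\ .
\end{equation}
Primes denote derivatives in $x$. Null geodesics are governed by $W=A/r^2$. We make three assumptions.
\begin{itemize}
\item[(H1)] The functions $A$ and $r$ are positive and lie in $H^{\sigma}_\loc(\mathbb R)$ for some $\sigma>1$.
\item[(H2)] $W$ attains its global maximum only at $x=0$. Near this point $A$ and $r$ are $C^\infty$, and $W''(0)<0$.
\item[(H3)] For some $x_0>0$ and $0<\theta<\pi/4$, the functions $W$ and $r'/r$ extend holomorphically to the sectors $|\arg(\pm x-x_0)|<2\theta$, and tend to zero there as $|x|\to\infty$.
\end{itemize}
Assumption (H1) is only slightly stronger than the Geroch--Traschen condition for the curvature to exist as a distribution \cite{GT}. Assumption (H3) holds if the metric is Schwarzschild near the horizon and near infinity, possibly with different masses \cite{SZ,HZ}. The light ring is at $x=0$, and
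\begin{equation}
\Omega_c^2=W(0)\ ,\qquad \lambda^2=-\frac{W''(0)}{2W(0)}\ .
\end{equation}
The quantity we wish to recover is the \textit{Sobolev exponent} of the metric,
\begin{equation}
\sigma_*=\sup\left\{\sigma:\ A,r\in H^\sigma_\loc(\mathbb R)\right\}\in(1,\infty]\ .
\end{equation}
A thin shell gives $\sigma_*=3/2$ and a jump in the density gives $\sigma_*=5/2$. The metric is smooth exactly when $\sigma_*=\infty$.

\subsection{The master equation}

Perturbations of spin $s=0,1,2$ and time dependence $e^{-i\omega t}$ obey
\begin{equation}\label{eq:master0}
(pu')'+\left[\omega^2-(\ell+s)(\ell+1-s)W\right]pu=0\ ,\qquad p=r^{2-2s}\ .
\end{equation}
For $s=0,1$ these are the equations of a massless scalar and of a Maxwell field. For $s=2$ we take Eq.~\eqref{eq:master0} as a definition; in vacuum it is the Regge--Wheeler equation. The substitution $\psi=r^{1-s}u$ gives the Schr\"odinger form of \cite{AM}. We keep the divergence form because it makes sense under (H1).

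\paragraph{Boundary conditions.} We use the standard definition by complex scaling \cite{SZ,HZ}. Fix a large $x_2>x_0$. For $|\arg\omega|<\theta$ there is a solution $u_\pm$, unique up to a factor, which decays along the ray $\pm(x_2+e^{i\theta}[0,\infty))$. The QNMs are the zeros of the Wronskian of $u_+$ and $u_-$, counted with multiplicity.

\paragraph{The rescaled frequency.} With $L=\ell+\frac12$, set
\begin{equation}
h=\frac1{L\Omega_c\lambda}\ ,\qquad z=\frac{\omega^2-L^2\Omega_c^2}{2L\Omega_c\lambda}\ ,\qquad G(x)=\frac{W(0)-W(x)}{\Omega_c^2\lambda^2}\ .
\end{equation}
Then $G=x^2+O(x^3)$, $G>0$ for $x\ne0$, and Eq.~\eqref{eq:master0} becomes
\begin{equation}\label{eq:master}
(pu')'+h^{-2}\kappa^2pu=0\ ,\qquad \kappa^2=G+2hz+h^2\left(s-\tfrac12\right)^2W\ .
\end{equation}
For bounded $z$ we have $\omega=L\Omega_c+\lambda z+O(1/L)$. Hence Eq.~\eqref{eq:LR} says that $z$ tends to $-i(n+\frac12)$, which is the Schutz--Will rule.

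\paragraph{The depth of the lattice.} For large $\ell$, consider the QNMs in the window $|\re z|<1$, $-\sqrt\ell<\im z\le0$. Label them $z_{\ell0},z_{\ell1},\dots$ by increasing damping $-\im z$, breaking ties arbitrarily. Let $n$ be the first index for which $z_{\ell n}$ either does not exist or satisfies $|z_{\ell n}+i(n+\frac12)|\ge\frac14$. We define
\begin{equation}
d_\ell=\min\left\{n+\tfrac12,\ -\im z_{\ell n}\right\}\ ,
\end{equation}
omitting the second entry if $z_{\ell n}$ does not exist. At dampings below $d_\ell$, no lattice mode is missing and there is no additional mode. We also write $\cN_\ell(\gamma)$ for the number of QNMs in the window with $-\im z<\gamma$. Both quantities depend on the spin, which we display as a superscript when needed.

\subsection{The regularity theorem}

\begin{theorem}\label{thm:main}
Assume (H1)--(H3), and let $\mathcal S$ consist of any two of the spins $0,1,2$. Then
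\begin{equation}\label{eq:main}
\sigma_*=\sup\Big\{\sigma:\ \sum_{s\in\mathcal S}\ \sum_{\ell\gg1}\ell^{\,2(\sigma-1-d^{(s)}_\ell)}<\infty\Big\}\ .
\end{equation}
Moreover, if $\gamma>\sigma_*-\frac12$, then $\limsup_{\ell\to\infty}\cN^{(s)}_\ell(\gamma)/\log\ell>0$ for at least one $s\in\mathcal S$.
\end{theorem}

\begin{corollary}\label{cor:smooth}
Under (H1)--(H3), the following are equivalent.
\begin{itemize}
\item[(i)] The metric is $C^\infty$.
\item[(ii)] For every spin and every $n$, $z_{\ell n}\to-i(n+\frac12)$ as $\ell\to\infty$.
\item[(iii)] For two of the spins and every $\gamma>0$, $\cN_\ell(\gamma)=o(\log\ell)$.
\end{itemize}
\end{corollary}

The implication from (i) to (ii) is the known direction, which we recover along the way. The theorem also says how much of the lattice survives on a rough metric.

\begin{corollary}\label{cor:count}
Fix any spin. If $\gamma<\sigma_*-1$, then $d_\ell>\gamma$ for all large $\ell$. If $\gamma\ge\sigma_*-1$, then for every $\varepsilon>0$
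\begin{equation}
\#\{\ell\le N:\ d_\ell\le\gamma\}=O\big(N^{2(\gamma+1-\sigma_*)+\varepsilon}\big)\ .
\end{equation}
\end{corollary}

The damping $\sigma_*-\frac12$ is therefore a sharp threshold for each metric. For smaller $\gamma$, the lattice is intact for a set of multipoles of density one. For larger $\gamma$, infinitely many multipoles have at least $c\log\ell$ modes of damping below $\gamma$, for some $c>0$.

\section{Solving the master equation}\label{sec:solve}

From now on $z$ ranges over a compact set $K$, which we may take symmetric under conjugation, and $\gamma=-\im z$ unless stated otherwise. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $z\in K$ and of $\ell$, which is large. We work on the side $x>0$; the other side follows from $x\to-x$.

\subsection{A scattering toy problem}

At the scale $x=\sqrt h\,\xi$, Eq.~\eqref{eq:master} tends to the equation of an inverted oscillator,
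\begin{equation}\label{eq:toy}
u_{\xi\xi}+(\xi^2+2z)u=0\ .
\end{equation}
Its outgoing and ingoing solutions at $\xi\to+\infty$ are the parabolic cylinder functions
\begin{equation}
U(\xi)=D_{iz-1/2}\big(\sqrt2e^{-i\pi/4}\xi\big)\ ,\qquad U^*(\xi)=D_{-iz-1/2}\big(\sqrt2e^{i\pi/4}\xi\big)\ .
\end{equation}
Here $U$ equals $\xi^{iz-1/2}e^{i\xi^2/2}$ times an asymptotic series in $\xi^{-2}$, which can be differentiated termwise and has nonzero leading coefficient. With $[f,g]=fg_\xi-f_\xi g$, the Wronskians are \cite[\S12.2(iii)]{DLMF}
\begin{equation}\label{eq:wronskians}
\begin{gathered}
{}[U(\xi),U(-\xi)]=\frac{2\sqrt\pi e^{-i\pi/4}}{\Gamma(\frac12-iz)}\ ,\qquad [U^*(\xi),U^*(-\xi)]=\frac{2\sqrt\pi e^{i\pi/4}}{\Gamma(\frac12+iz)}\ ,\\
[U(\xi),U^*(-\xi)]=[U^*(\xi),U(-\xi)]=\sqrt2\,e^{-\pi z/2}\ .
\end{gathered}
\end{equation}
The first has simple zeros exactly at the points $z=-i(n+\frac12)$.

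Now place a weak mirror on each side of the barrier, so that the admissible solutions become $U(\pm\xi)+X_\pm U^*(\pm\xi)$. Since $|U/U^*|\asymp\xi^{2\gamma}$, a mirror with reflection coefficient $R$ at $\xi\asymp h^{-1/2}$ gives $|X|\asymp h^{-\gamma}|R|$. A coefficient of size $h^\beta$ should thus disrupt the lattice at damping $\beta$. The rest of this section shows that the BH problem has exactly this structure.

\subsection{The WKB iteration}

We use a classical form of the WKB method, based on the local reflection coefficient $\rho$ \cite{Bremmer,Olver}. It is defined by
\begin{equation}\label{eq:rho}
\frac{h u'}{iu}=\kappa\,\frac{1-\rho}{1+\rho}\ ,
\end{equation}
where $\kappa$ is the root close to $\sqrt G$. Equation~\eqref{eq:master} is then equivalent to
\begin{equation}\label{eq:riccati}
\rho'=-\frac{2i\kappa}{h}\rho+q\,(1-\rho^2)\ ,\qquad q=\frac{(p\kappa)'}{2p\kappa}\ .
\end{equation}
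Where the metric is smooth, define
\begin{equation}\label{eq:iter}
\rho_0=0\ ,\qquad \rho_{j+1}=\frac{ih}{2\kappa}\left[\rho_j'-q\,(1-\rho_j^2)\right]\ .
\end{equation}
These iterates are local in the coefficients and are unaffected by a change of the independent variable. Fix a large order $J$. The iterate $\rho_J$ solves Eq.~\eqref{eq:riccati} up to the residual $e_J=(2i\kappa/h)(\rho_J-\rho_{J+1})$. A function $\rho=\rho_J+w$, with $w$ vanishing at an endpoint $x_e$, is an exact solution if
\begin{equation}\label{eq:integral}
w(x)=\int_x^{x_e}\frac{E(\tilde x)}{E(x)}\left(qw^2+e_J\right)d\tilde x\ ,\qquad \frac{E'}{E}=\frac{2i\kappa}{h}+2q\rho_J\ .
\end{equation}

\paragraph{The asymptotic region.} For large $x_2$, $\kappa$ is close to $1/\lambda$ on the ray $x_2+e^{i\theta}[0,\infty)$. By the Cauchy estimates, all derivatives of $\kappa$ and $q$ are bounded there. Hence $\rho_J=O(h)$, $e_J=O(h^J)$, and $|E(\tilde x)/E(x)|\le e^{-c|\tilde x-x|/h}$ for $\tilde x$ beyond $x$, with $c>0$. With $x_e$ at the end of the ray, Eq.~\eqref{eq:integral} is a contraction on a ball of radius $O(h^{J+1})$. The resulting solution $u$ decays along the ray, so it is $u_+$. Its coefficient $\rho_+$ is therefore holomorphic in $z$, and
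\begin{equation}\label{eq:far}
\rho_+(x_2)=\rho_J(x_2)+O(h^{J+1})\ .
\end{equation}

\subsection{The light ring}

Fix $x_1>0$ such that the metric is smooth in a neighbourhood of $[-x_1,x_1]$.

\begin{lemma}\label{lem:ring}
Let $J>1+\max_K|\gamma|$, and let $u^{\rm o}_+$ be the solution of Eq.~\eqref{eq:master} with $\rho(x_1)=\rho_J(x_1)$. It can be normalized, holomorphically in $z$, so that
\begin{equation}
|u^{\rm o}_+(x_1)|\asymp h^{1/4-\gamma/2}\ ,\qquad u^{\rm o}_+(\sqrt h\,\xi)\to U(\xi)\quad\text{in } C^1_\loc(\mathbb R)\ ,
\end{equation}
uniformly on $K$ as $h\to0$.
\end{lemma}

\begin{proof}
Put $\tau=h/x^2$ and work on $T\sqrt h\le x\le x_1$, with $T$ large and fixed. The functions $\kappa/x$, $x/\kappa$ and $xq$ are bounded together with all their derivatives $(x\partial_x)^i$. By induction, $\rho_{j+1}-\rho_j=O(\tau^{j+1})$ with all such derivatives, so $e_J=O(\tau^J/x)$. Moreover,
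\begin{equation}\label{eq:kappa}
\frac\kappa h=\frac{\sqrt G}h+\frac z{\sqrt G}+O(\tau/x)\ ,\qquad \frac1{\sqrt G}=\frac1x+O(1)\ ,
\end{equation}
which gives $|E(\tilde x)/E(x)|\asymp(\tilde x/x)^{2\gamma}$. For $m\ge J$ we have
\[
\int_x^{x_1}(\tilde x/x)^{2\gamma}\,\tau(\tilde x)^m\,\frac{d\tilde x}{\tilde x}\lesssim\tau(x)^m\ .
\]
Thus, for large $T$, Eq.~\eqref{eq:integral} with $x_e=x_1$ is a contraction on a ball in the norm $\sup\tau^{-J}|w|$. We obtain $\rho=\rho_J+O(\tau^J)$.

In particular $\rho=-ihq/(2\kappa)+O(\tau^2)$, and Eq.~\eqref{eq:rho} gives $u'/u=i\kappa/h-q+O(\tau/x)$. By Eq.~\eqref{eq:kappa}, $|u|$ is comparable to a constant multiple of $x^{\gamma-1/2}$. We normalize by $u^{\rm o}_+(T\sqrt h)=U(T)$, which is nonzero for large $T$. This proves the first claim.

For the second, take any sequences $h\to0$ and $z\to z_0$. By the Arzel\`a--Ascoli theorem, a subsequence of $\rho(\sqrt h\,\xi)$ converges on compact subsets of $[T,\infty)$ to a solution of the Riccati equation associated with Eq.~\eqref{eq:toy}. The limit differs from the $J$-th iterate of that equation by $O(\xi^{-2J})$. So does the coefficient $\rho$ of $U$, as follows by inserting its asymptotic series into Eq.~\eqref{eq:iter}. The difference of these two solutions satisfies a homogeneous linear equation, whose nonzero solutions have modulus $\asymp\xi^{-2\gamma}$. Since $J>\gamma$, the difference vanishes. The Cauchy data of $u^{\rm o}_+$ at $\xi=T$ therefore converge to those of $U$. The coefficients of the rescaled Eq.~\eqref{eq:master} converge locally uniformly to those of Eq.~\eqref{eq:toy}, and the claim follows.
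\end{proof}

The coefficients of the master equation are real for real $z$, so we obtain an ingoing solution by setting $u_+^{\rm i}(x;z)=\overline{u_+^{\rm o}(x;\bar z)}$. It tends to $U^*(\xi)$ and satisfies $|u^{\rm i}_+(x_1)|\asymp h^{1/4+\gamma/2}$. The corresponding solutions $u_-^{\rm o}$ and $u_-^{\rm i}$ on the other side tend to $U(-\xi)$ and $U^*(-\xi)$.

\subsection{Reflection by the rough region}

The effect of the region $[x_1,x_2]$ is contained in the \textit{reflection coefficient}
\begin{equation}
R_+(z)=\rho_+(x_1)-\rho_J(x_1)\ .
\end{equation}
We compare it with a Fourier transform. Introduce
\begin{equation}
y=\int_{x_1}^x\sqrt G\,d\tilde x\in[0,y_2]\ ,\qquad \zeta=\int_0^y\frac{d\tilde y}G\ ,\qquad q_0=\tfrac12\partial_y\log\big(p\sqrt G\big)\ .
\end{equation}
Let $\chi\in C_c^\infty(0,y_2)$ be real, and equal to $1$ near every point where the metric is not smooth. The \textit{Born amplitude} is the entire function
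\begin{equation}\label{eq:born}
\cB_+(z)=\int\chi\,q_0\,e^{2iz\zeta}\,e^{2iy/h}\,dy\ .
\end{equation}
The functions $R_-$ and $\cB_-$ are defined in the same way. We suppress their dependence on $\ell$ and $s$.

We use some standard facts about Sobolev spaces on the line. For $\sigma>1/2$, the space $H^\sigma_\loc$ is closed under composition with smooth functions, and its elements multiply $H^{\sigma'}_\loc$ for $0\le\sigma'\le\sigma$. A diffeomorphism of class $H^{\sigma+1}_\loc$ and its inverse preserve $H^{\sigma'}_\loc$ for $0\le\sigma'\le\sigma+1$ \cite{IKT}. This applies to $x\mapsto y$ for every $1<\sigma<\sigma_*$. For such $\sigma$ we have $q_0\in H^{\sigma-1}$ and $\zeta\in H^{\sigma+1}$.

For a sequence $a_\ell$ and $N$ a power of $2$, write
\begin{equation}
\|a\|_N=\Big(\sum_{N\le\ell<2N}|a_\ell|^2\Big)^{1/2}\ ,\qquad \ord a=\sup\left\{\nu:\ \|a\|_N=O(N^{-\nu})\right\}\ .
\end{equation}
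Equivalently, $\ord a$ is the supremum of those $\nu$ for which $\sum\ell^{2\nu}|a_\ell|^2$ converges. Finally, put $\nu_*=\sigma_*-1>0$.

\begin{lemma}\label{lem:refl}
Let $0<\nu<\nu_*$. If $J$ is large enough, then $R_\pm$ is holomorphic near $K$, $R_\pm=O(h^\nu)$ on $K$, and
\begin{equation}
\Big\|\sup_K|R_\pm|\Big\|_N\lesssim N^{-\nu}\ ,\qquad \Big\|\sup_K|R_\pm+\cB_\pm|\Big\|_N\lesssim N^{-\nu-\min(\nu,1/2)}\ .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\nu<\nu_1<\min(\nu_*,2\nu)$, and define $b$ by $\kappa=(1+hb)\sqrt G$. In the variable $y$, Eq.~\eqref{eq:riccati} reads
\begin{equation}\label{eq:riccatiy}
\partial_y\rho=-2i\left(h^{-1}+b\right)\rho+\hat q\,(1-\rho^2)\ ,\qquad \hat q=q_0+hq_1\ ,
\end{equation}
where $q_1=\partial_y\log(1+hb)/(2h)$. The functions $q_0$ and $q_1$ are bounded in $H^{\nu_1}$, and $b$ is bounded in $H^{\nu_1+1}$. All three are uniformly smooth on the support of $1-\chi$. Also $b=z/G+O(h)$ uniformly.

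\textit{Smoothing.} We truncate the coefficients at a scale that depends on the frequency, as is usual for rough wave equations \cite{Smith}. For $N\le\ell<2N$, let $\mu=N^{\nu/\nu_1}$, so that $N^{1/2}\le\mu\ll N$. Let $\Pi$ be a smooth Fourier cutoff to frequencies $O(\mu)$, and let $\tilde\chi\in C_c^\infty(0,y_2)$ equal $1$ on the support of $\chi$. Split each coefficient as $f=f^\sharp+f^\flat$, with
\[
f^\sharp=(1-\chi)f+\tilde\chi\,\Pi(\chi f)\ ,\qquad f^\flat=\tilde\chi\,(1-\Pi)(\chi f)\ .
\]
Then $f^\sharp=f$ near both endpoints. The Sobolev bounds and Bernstein's inequality give
\[
\|q_0^\flat\|_{L^2}+\|q_1^\flat\|_{L^2}\lesssim N^{-\nu}\ ,\quad \|b^\flat\|_{L^2}\lesssim N^{-\nu-1/2}\ ,\quad |\partial_y^i\hat q^\sharp|\lesssim\mu^{i+1/2}\ ,\quad |\partial_y^ib^\sharp|\lesssim\mu^i\ .
\]
Let $\rho^\sharp_j$ be the WKB iterates of Eq.~\eqref{eq:riccatiy} with coefficients $b^\sharp$ and $\hat q^\sharp$. By induction on $j$,
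\[
|\partial_y^i(\rho^\sharp_{j+1}-\rho^\sharp_j)|\lesssim N^{-1}\mu^{i+1/2}(\mu/N)^j\ .
\]
Hence $\rho^\sharp:=\rho_J^\sharp$ is $O(N^{-1/2})$, and its residual $e^\sharp$ is $O(N^{-\nu-1})$ for large $J$. By locality, $\rho^\sharp=\rho_J$ at both endpoints.

\textit{The pointwise bound.} The difference $w=\rho_+-\rho^\sharp$ satisfies $w(0)=R_+$. By Eq.~\eqref{eq:far}, $w(y_2)=O(N^{-\nu-1})$. It solves
\[
\partial_yw=-2i\left(h^{-1}+z/G\right)w+q_0^\flat+f+gw\ ,
\]
where
\[
f=hq_1^\flat-\hat q^\flat(\rho^\sharp)^2-2ib^\flat\rho^\sharp-e^\sharp\ ,\qquad g=-2i(b-z/G)-\hat q\,(2\rho^\sharp+w)\ .
\]
The bounds above give $\|f\|_{L^1}\lesssim N^{-\nu-1}$ and $\|g\|_{L^1}\lesssim N^{-1/2}+\sup|w|$. Let $\mathcal E=e^{2iy/h+2iz\zeta}$, which has modulus $\asymp1$, and let $I(y)=\int_y^{y_2}\mathcal Eq_0^\flat\,d\tilde y$. Then
\begin{equation}\label{eq:wint}
(\mathcal Ew)(y)=(\mathcal Ew)(y_2)-I(y)-\int_y^{y_2}\mathcal E\,(f+gw)\,d\tilde y\ .
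\end{equation}
Since $I=O(N^{-\nu})$, a continuity argument starting at $y_2$ shows that $w$ exists on the whole interval and is $O(N^{-\nu})$. In particular it is holomorphic in $z$.

\textit{The mean square bounds.} Put $\epsilon=N^{-\min(\nu,1/2)}$. Inserting the pointwise bound into $g$, Eq.~\eqref{eq:wint} yields
\begin{equation}\label{eq:werr}
|(\mathcal Ew)(y)+I(y)|\lesssim N^{-\nu-1}+\epsilon\int_0^{y_2}(1+|q_0|)\,|w|\,d\tilde y\ .
\end{equation}
The function $q_0^\flat$ is the same for all $\ell$ in the block, and the frequencies $2/h=2\Omega_c\lambda(\ell+\frac12)$ are equally spaced. Bessel's inequality, applied on finitely many periods, therefore gives $\|I(y)\|_N\lesssim\|q_0^\flat\|_{L^2}\lesssim N^{-\nu}$ for each $y$ and $z$.

Take the norm $\|\cdot\|_N$ in Eq.~\eqref{eq:werr} and use Minkowski's inequality. Absorbing the term with the small factor $\epsilon$ gives $\sup_y\|w(y)\|_N\lesssim N^{-\nu}$. Substituting this back gives $\|R_++I(0)\|_N\lesssim\epsilon N^{-\nu}$.

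It remains to estimate
\[
\cB_+-I(0)=\int\Pi(\chi q_0)\cdot\tilde\chi e^{2iz\zeta}\cdot e^{2iy/h}\,dy\ .
\]
The first factor is bounded in $L^2$ and has frequencies $O(\mu)$. Thus only frequencies $\gtrsim N$ of the second factor contribute. That factor is bounded in $H^{\nu+2}$, so the integral is $O(N^{-\nu-2})$.

This proves both mean square bounds for each fixed $z$, uniformly on a neighbourhood of $K$. For a holomorphic function, the supremum of the squared modulus on $K$ is bounded by a constant times its integral over that neighbourhood. This gives the stated form.
\end{proof}

\subsection{The quantization condition}

Up to nonzero factors, we can write $u_\pm=u^{\rm o}_\pm+X_\pm u_\pm^{\rm i}$. Let $m$, $m^{\rm o}$ and $m^{\rm i}$ be the values of $hu'/(iu)$ at $x_1$ for $u_+$, $u_+^{\rm o}$ and $u_+^{\rm i}$. Then
\[
X_+=\frac{u_+^{\rm o}(x_1)}{u_+^{\rm i}(x_1)}\;\frac{m^{\rm o}-m}{m-m^{\rm i}}\ .
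\]
Since $R_+\to0$, Eq.~\eqref{eq:rho} gives $|m^{\rm o}-m|\asymp|R_+|$ and $m-m^{\rm i}\to2\sqrt{G(x_1)}$. By Lemma~\ref{lem:ring}, the functions $X_\pm$ are holomorphic and
\begin{equation}\label{eq:X}
|X_\pm(z)|\asymp h^{-\gamma}\,|R_\pm(z)|\ .
\end{equation}
For $a,b\in\{{\rm o},{\rm i}\}$, let $C_{ab}=[u_+^a,u_-^b]$, evaluated at $\xi=0$. The QNMs in $K$ are, with multiplicity, the zeros of
\begin{equation}\label{eq:F}
F=C_{\rm oo}+C_{\rm io}X_++C_{\rm oi}X_-+C_{\rm ii}X_+X_-\ .
\end{equation}
By Lemma~\ref{lem:ring}, the four coefficients converge uniformly on $K$ to the Wronskians \eqref{eq:wronskians}. The limits of $C_{\rm io}$ and $C_{\rm oi}$ have no zeros, and the limit of $C_{\rm ii}$ has no zeros in $\im z<\frac12$.

\section{Properties of the spectrum}\label{sec:spectrum}

Formula \eqref{eq:main} is equivalent to $\min_{s\in\mathcal S}\ord\big(\ell^{-d_\ell^{(s)}}\big)=\nu_*$. We first prove the lower bound on the left-hand side. For the upper bound we must rule out two kinds of cancellation: between the two sides of the light ring, and between different radii on one side.

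\subsection{From reflection to modes}\label{sec:direct}

Fix a spin, $0<\nu<\nu_*$, a large $\Theta$ and $0<\delta<1$. Let $K$ contain the rectangle $|\re z|\le1$, $0\le\gamma\le\Theta$. Define $D_\ell\in(0,\Theta]$ by
\[
h^{D_\ell}=\max\Big\{h^\Theta,\ \sup_K|R_+|,\ \sup_K|R_-|\Big\}\ .
\]
In the part of the rectangle where $\gamma\le D_\ell-\delta$, Eq.~\eqref{eq:X} gives $X_\pm=O(h^\delta)$. Hence, uniformly in that part,
\begin{equation}\label{eq:Flimit}
F=\frac{2\sqrt\pi e^{-i\pi/4}}{\Gamma(\frac12-iz)}+o(1)\ .
\end{equation}
For large $\ell$, every zero there lies within $\delta/4$ of a lattice point. By Rouch\'e's theorem, each lattice point with $n+\frac12\le D_\ell-5\delta/4$ has exactly one zero within that distance. It follows that $d_\ell\ge D_\ell-2\delta$, and so
\[
\ell^{-d_\ell}\lesssim\ell^{2\delta}\Big(\ell^{-\Theta}+\sup_K|R_+|+\sup_K|R_-|\Big)\ .
\]
We apply Lemma~\ref{lem:refl} and let $\Theta\to\infty$, $\delta\to0$ and $\nu\to\nu_*$. For every spin, this gives
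\begin{equation}\label{eq:lower}
\ord\big(\ell^{-d_\ell}\big)\ge\nu_*\ .
\end{equation}
If the metric is smooth, we may take $\nu>\Theta$. Then $D_\ell=\Theta$ for large $\ell$, and Eq.~\eqref{eq:Flimit} shows that every overtone converges to its lattice point.

\subsection{From modes to reflection}

The next lemma says that a scarcity of modes forces both reflection coefficients to be small.

\begin{lemma}\label{lem:converse}
Let $\gamma_0>0$ and $0<\delta<\frac14\min(\gamma_0,1)$. Fix a large $J$. There is $c>0$ such that, for large $\ell$, the bound $\cN_\ell(\gamma_0)\le c\log\ell$ implies
\begin{equation}
|R_\pm(z)|\le h^{\gamma_0-4\delta}\qquad\text{on the disc}\quad |z+i(\gamma_0-2\delta)|\le\delta\ .
\end{equation}
\end{lemma}

\begin{proof}
We use the compactness theorem for subharmonic functions \cite[Thm.~4.1.9]{Hormander}. Consider a sequence of subharmonic functions on a domain, which is bounded above and does not tend locally uniformly to $-\infty$. Then a subsequence converges in $L^1_\loc$ to a subharmonic function $\phi$. On each compact set, the upper limit of the suprema along this subsequence is at most the supremum of $\phi$.

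Suppose the lemma is false. Then along some sequence $\ell\to\infty$ we have $\cN_\ell(\gamma_0)=o(\log\ell)$, while by Eq.~\eqref{eq:X} one of $|X_\pm|$ is $\gtrsim h^{-\delta}$ somewhere on the disc. Set
\[
f_+=C_{\rm ii}X_++C_{\rm oi}\ ,\qquad f_-=C_{\rm ii}X_-+C_{\rm io}\ .
\]
Equation~\eqref{eq:F} gives the factorization
\begin{equation}\label{eq:factor}
f_+f_-=C_{\rm ii}F+C_{\rm oi}C_{\rm io}-C_{\rm ii}C_{\rm oo}\ .
\end{equation}
Work on the domain $|\re z|<1$, $-\gamma_0<\im z<\frac14$, and put $\Lambda=\log(1/h)$. The functions $\Lambda^{-1}\log|F|$ and $\Lambda^{-1}\log|f_\pm|$ are subharmonic, and they are bounded above by Eq.~\eqref{eq:X}. For $\im z\ge0$ we have $X_\pm\to0$, so $F$ and $f_\pm$ converge there to functions without zeros. Passing to a subsequence, we obtain subharmonic limits $\phi$ and $\phi_\pm$, all of which vanish for $\im z>0$.

The Laplacian of $\Lambda^{-1}\log|F|$ is $2\pi/\Lambda$ times the counting measure of the zeros of $F$. Its total mass tends to zero. Hence $\phi$ is harmonic. Since it vanishes on an open set, $\phi\equiv0$, and therefore $|F|\le h^{-o(1)}$ on compact subsets.

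Equation~\eqref{eq:factor} now implies $\phi_++\phi_-\le0$. This subharmonic function attains its maximum at interior points, so it vanishes identically. The Laplacians of $\phi_+$ and $\phi_-$ are nonnegative and add up to zero, so both functions are harmonic. They vanish on an open set, and hence $\phi_\pm\equiv0$.

Thus $|f_\pm|\le h^{-o(1)}$ on the disc. Since $|C_{\rm ii}|$ is bounded below there, $|X_\pm|\le h^{-o(1)}$. This is a contradiction.
\end{proof}

\subsection{The Born amplitude}

Because $\ell$ is an integer, Eq.~\eqref{eq:born} at a single value of $z$ cannot separate radii whose phases $\varphi=2\Omega_c\lambda y$ differ by a multiple of $2\pi$. The dependence on $z$ removes this ambiguity.

\begin{lemma}\label{lem:born}
(a) For every spin and every compact $K$, $\ord\sup_K|\cB_\pm|\ge\nu_*$.

(b) If $\nu_*<\infty$, there are a spin $s\in\mathcal S$, a sign $\pm$ and an integer $m\ge0$ such that $\ord\cB_\pm(-im/2)\le\nu_*$.
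\end{lemma}

\begin{proof}
Use $\varphi$ as the variable, so that $e^{2iy/h}=e^{i(\ell+1/2)\varphi}$. Up to a constant factor, the numbers $\cB_+(z)$ are the Fourier coefficients at positive half-integer frequencies of the antiperiodic function
\begin{equation}\label{eq:period}
\Phi_z(\varphi)=\sum_{j\in\mathbb Z}(-1)^j\big(\chi q_0e^{2iz\zeta}\big)(\varphi+2\pi j)\ .
\end{equation}
For $0<\nu<\nu_*$, this function is bounded in $H^\nu_\loc$, locally uniformly in $z$. Parseval's identity gives (a) for each $z$. The supremum is handled by holomorphy, as in Lemma~\ref{lem:refl}.

For (b), choose $P$ such that, near any value of $\varphi$, the nonzero terms in Eq.~\eqref{eq:period} occur among $P$ consecutive indices $j$. Choose it to work on both sides of the light ring. If (b) fails, there is $\nu'\in(\nu_*,\nu_*+\frac12)$ such that
\[
\sum_\ell\ell^{2\nu'}|\cB_\pm(-im/2)|^2<\infty\ ,\qquad m=0,\dots,P-1\ ,
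\]
for both signs and both spins. The functions $\Phi_{-im/2}$ are real, so their coefficients at negative frequencies obey the same bound. Hence they lie in $H^{\nu'}_\loc$.

Pick $\sigma$ with $\max(1,\nu')<\sigma<\sigma_*$, and extend $\zeta$ to a strictly increasing function in $H^{\sigma+1}_\loc(\mathbb R)$. Locally, Eq.~\eqref{eq:period} at $z=-im/2$ is a system of $P$ linear equations for the $P$ functions $(-1)^j(\chi q_0)(\varphi+2\pi j)$. Its matrix is the Vandermonde matrix of the distinct numbers $e^{\zeta(\varphi+2\pi j)}$. The inverse matrix has entries in $H^{\sigma+1}_\loc$, and these multiply $H^{\nu'}_\loc$. Therefore $\chi q_0\in H^{\nu'}$.

Since $(1-\chi)q_0$ is smooth, $\log(p\sqrt G)$ lies in $H^{\nu'+1}$ as a function of $y$. The same is true as a function of $x$, because $\nu'+1<\sigma+1$. We have shown that
\[
(2-2s)\log r+\tfrac12\log G\in H^{\nu'+1}_\loc(\mathbb R\setminus\{0\})
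\]
for two different values of $s$. Thus $r$ and $G$, and hence $A$, have this regularity away from $x=0$. They are smooth near $x=0$ by (H2). This contradicts $\nu'+1>\sigma_*$.
\end{proof}

\subsection{Proof of the regularity theorem}

If $\nu_*=\infty$, Theorem~\ref{thm:main} follows from Eq.~\eqref{eq:lower}. Assume then that $\nu_*<\infty$. Fix $\nu<\nu_*$ with $\nu+\min(\nu,\frac12)>\nu_*$. In each application below, $J$ is fixed after the relevant compact set, large enough for Lemmas~\ref{lem:ring} and \ref{lem:refl}.

\paragraph{The reflection cannot be too small.} Suppose that, for each $\ell$ and each $s\in\mathcal S$, a disc $\Delta_\ell$ is chosen from a fixed finite family of discs of equal radius. We claim that it is impossible to have
\begin{equation}\label{eq:gain}
\ord\sup_{\Delta_\ell}|R_\pm|>\nu_*\qquad\text{for both signs and both spins}\ .
\end{equation}
Indeed, by Lemma~\ref{lem:refl} and the choice of $\nu$, Eq.~\eqref{eq:gain} implies $\ord\sup_{\Delta_\ell}|\cB_\pm|>\nu_*$. Let $z_0$ be the point given by Lemma~\ref{lem:born}(b). By Hadamard's three circles theorem, there are a compact set $K_1$ and a number $0<\vartheta<1$, the same for all discs in the family, such that
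\[
|\cB_\pm(z_0)|\le\Big(\sup_{\Delta_\ell}|\cB_\pm|\Big)^{\vartheta}\Big(\sup_{K_1}|\cB_\pm|\Big)^{1-\vartheta}\ .
\]
H\"older's inequality for $\|\cdot\|_N$ and Lemma~\ref{lem:born}(a) then give $\ord\cB_\pm(z_0)>\nu_*$ for both signs and both spins. This contradicts Lemma~\ref{lem:born}(b).

\paragraph{The formula for $\sigma_*$.} In view of Eq.~\eqref{eq:lower}, we must exclude that $\ord(\ell^{-d_\ell})>\nu_*+6\delta$ for both spins, for some $0<\delta<\frac15\min(\nu_*,1)$. If this holds, then $d_\ell\ge\nu_*$ for large $\ell$. Let $\gamma_\ell$ be the largest of the numbers $\nu_*+j\delta$, $0\le j\le\lceil2/\delta\rceil$, that does not exceed $d_\ell$. Then
\[
\gamma_\ell\ge\min(d_\ell-\delta,\ \nu_*+2)\ ,\qquad \cN_\ell(\gamma_\ell)\le\gamma_\ell+1\ ,
\]
where the second bound follows from the definition of $d_\ell$. Apply Lemma~\ref{lem:converse} to each of the finitely many values of $\gamma_\ell$, and call the resulting disc $\Delta_\ell$. We obtain
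\[
\sup_{\Delta_\ell}|R_\pm|\le h^{\gamma_\ell-4\delta}\lesssim\ell^{\,5\delta-d_\ell}+\ell^{-\nu_*-1}\ .
\]
The right-hand side has order at least $\nu_*+\delta$. This gives Eq.~\eqref{eq:gain}, which is impossible. Formula \eqref{eq:main} is proved.

\paragraph{The number of modes.} Let $\gamma_0>\sigma_*-\frac12=\nu_*+\frac12$, and suppose that $\cN_\ell(\gamma_0)=o(\log\ell)$ for both spins. By Lemma~\ref{lem:converse}, $|R_\pm|\le h^{\gamma_0-4\delta}$ on a fixed disc for all large $\ell$. This sequence has order $\gamma_0-4\delta-\frac12$, which exceeds $\nu_*$ for small $\delta$. We again obtain Eq.~\eqref{eq:gain}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\paragraph{The corollaries.} In Corollary~\ref{cor:smooth}, we showed in Section~\ref{sec:direct} that (i) implies (ii). Condition (ii) makes each $\cN_\ell(\gamma)$ bounded, so it implies (iii). By the second part of the theorem, (iii) implies (i).

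For Corollary~\ref{cor:count}, Eq.~\eqref{eq:lower} shows that $\ell^{2(\sigma-1-\gamma)}$ is summable over the set $\{\ell: d_\ell\le\gamma\}$ for every $\sigma<\sigma_*$. If $\gamma<\sigma_*-1$, taking $\sigma=\gamma+1$ shows that this set is finite. Otherwise each term with $\ell\le N$ is at least $N^{2(\sigma-1-\gamma)}$, and taking $\sigma=\sigma_*-\varepsilon/2$ gives the bound.\qed

\subsection{The role of the assumptions}

\paragraph{Smoothness at the light ring.} This assumption cannot be dropped. In the Schwarzschild metric, add to $G$ the term $|x|^{5/2}$ times a narrow nonnegative cutoff equal to $1$ near $x=0$, keeping $r(x)$ fixed. Then $\sigma_*=3$. The proof of Lemma~\ref{lem:ring} uses only that $G/x^2\to1$, that the coefficients have bounded derivatives $(x\partial_x)^i$ on each side, and that $G^{-1/2}-1/|x|$ is integrable near $0$. These properties still hold. The metric is smooth for $|x|\ge x_1$, so the argument of Section~\ref{sec:direct} shows that every overtone obeys Eq.~\eqref{eq:LR}.

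\paragraph{The two spins.} An arbitrary single spin does not suffice, because the Maxwell equation involves only $W$. Applying the proof with $p=1$ shows that the electromagnetic spectrum alone determines the Sobolev exponent of $W$, again by formula \eqref{eq:main}. A second spin is needed to detect the regularity of $r$.

\section{Conclusions}

We have shown that the light ring formula characterizes smooth BHs among the static, spherically symmetric metrics satisfying (H1)--(H3). When the metric is not smooth, the dampings at which the formula first fails determine its Sobolev exponent through Eq.~\eqref{eq:main}. Neither interference between different radii nor interference between the two sides of the light ring can hide a loss of regularity.

The result is asymptotic in $\ell$, and we make no claim about the low multipoles that dominate observed ringdowns. It determines $\sigma_*$, but does not decide whether the metric belongs to $H^{\sigma_*}_\loc$. The Geroch--Traschen endpoint $\sigma_*=1$, and metrics without spherical symmetry, remain open.

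\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}\small
\bibitem{Dreyer} O.~Dreyer, B.~Kelly, B.~Krishnan, L.~S.~Finn, D.~Garrison and R.~Lopez-Aleman, Class. Quantum Grav. \textbf{21} (2004) 787.
\bibitem{BCS} E.~Berti, V.~Cardoso and A.~O.~Starinets, Class. Quantum Grav. \textbf{26} (2009) 163001.
\bibitem{FM} V.~Ferrari and B.~Mashhoon, Phys. Rev. D \textbf{30} (1984) 295.
\bibitem{Cardoso} V.~Cardoso, A.~S.~Miranda, E.~Berti, H.~Witek and V.~T.~Zanchin, Phys. Rev. D \textbf{79} (2009) 064016.
\bibitem{AM} M.~Adamo and A.~Maselli, \textit{Astrophysical black holes: theory and observations}, arXiv:2311.01911.
\bibitem{SW} B.~F.~Schutz and C.~M.~Will, Astrophys. J. \textbf{291} (1985) L33.
\bibitem{SZ} A.~S\'a Barreto and M.~Zworski, \textit{Distribution of resonances for spherical black holes}, Math. Res. Lett. \textbf{4} (1997) 103.
\bibitem{Sj} J.~Sj\"ostrand, \textit{Semiclassical resonances generated by non-degenerate critical points}, Lecture Notes in Math. \textbf{1256} (1987) 402.
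\bibitem{BCD} P.~Briet, J.-M.~Combes and P.~Duclos, Comm. Partial Differential Equations \textbf{12} (1987) 201.
\bibitem{HZ} M.~Hitrik and M.~Zworski, \textit{Overdamped QNM for Schwarzschild black holes}, arXiv:2406.15924.
\bibitem{Stucker} T.~Stucker, \textit{Semiclassical estimates near threshold energies and resonance counting on Schwarzschild black holes}, arXiv:2607.15145.
\bibitem{BFRZ} J.-F.~Bony, S.~Fujii\'e, T.~Ramond and M.~Zerzeri, \textit{Barrier-top resonances for non globally analytic potentials}, arXiv:1610.06384.
\bibitem{Nollert} H.-P.~Nollert, Phys. Rev. D \textbf{53} (1996) 4397.
\bibitem{Qian} W.-L.~Qian et al., \textit{Asymptotical quasinormal mode spectrum for piecewise approximate effective potential}, arXiv:2009.11627.
\bibitem{JMA} J.~L.~Jaramillo, R.~Panosso Macedo and L.~Al Sheikh, Phys. Rev. X \textbf{11} (2021) 031003.
\bibitem{Z87} M.~Zworski, \textit{Distribution of poles for scattering on the real line}, J. Funct. Anal. \textbf{73} (1987) 277.
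\bibitem{GW} O.~Gannot and J.~Wunsch, \textit{Resonance-free regions for diffractive trapping by conormal potentials}, arXiv:1809.03012.
\bibitem{CC} T.~J.~Christiansen and T.~Cunningham, \textit{Singularities and asymptotic distribution of resonances for Schr\"odinger operators in one dimension}, arXiv:2311.00804.
\bibitem{DM} P.~Djakov and B.~Mityagin, Russian Math. Surveys \textbf{61} (2006) 663.
\bibitem{SmZ} H.~F.~Smith and M.~Zworski, \textit{Heat traces and existence of scattering resonances for bounded potentials}, Ann. Inst. Fourier \textbf{66} (2016) 455.
\bibitem{GT} R.~Geroch and J.~Traschen, Phys. Rev. D \textbf{36} (1987) 1017.
\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions}, Chapter 12.
\bibitem{Bremmer} H.~Bremmer, Comm. Pure Appl. Math. \textbf{4} (1951) 105.
\bibitem{Olver} F.~W.~J.~Olver, \textit{Asymptotics and Special Functions}, Academic Press (1974).
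\bibitem{IKT} H.~Inci, T.~Kappeler and P.~Topalov, \textit{On the regularity of the composition of diffeomorphisms}, Mem. Amer. Math. Soc. \textbf{226} (2013), no.~1062.
\bibitem{Smith} H.~F.~Smith, Ann. Inst. Fourier \textbf{48} (1998) 797.
\bibitem{Hormander} L.~H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I}, Springer (1983).
\end{thebibliography}

\end{document}
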